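\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcounter{bit}
\newcommand{\bit}[1]{\refstepcounter{bit}\section*{\large #1}}
\newtheoremstyle{stmt}{}{}{\itshape}{}{\bfseries}{.}{ }%
  {(\thmnumber{#2}) \thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{note}{}{}{}{}{\bfseries}{}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{stmt}
\newtheorem{thm}{Theorem}[bit]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{note}
\newtheorem{exa}[thm]{Examples.}
\newtheorem{cex}[thm]{Counterexample}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1}: {\it #2.}}

\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\kb}{\bar k}
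\newcommand{\red}{\mathrm{red}}
\newcommand{\lrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Further variations on a theme of Grothendieck}\smallskip\\
{\large Or, the borders of Kansas}

\bigskip\bigskip

\noindent
Grothendieck \cite{Gr} classified principal bundles with reductive structure group over the complex projective line by conjugacy classes of cocharacters. Harder \cite{Har} did the same over any field, for rationally trivial bundles under split groups. Martens and Thaddeus \cite{MT} then replaced the line by six other bases, among them footballs, gerbes over footballs, and torus-equivariant chains of lines. On each they reduced every rationally trivial bundle to a maximal torus, uniquely up to the Weyl group. They gave examples where such a reduction fails, and predicted that it would persist on a torus-equivariant $\mu_n$-gerbe over a chain of footballs.

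We prove this prediction, and go on to find all the connected projective stacks of positive dimension to which Grothendieck's theorem extends. Say that {\it Grothendieck's theorem holds} on a stack $X$ over a field $k$ if there is a morphism $f$ from $X$ to a linearly reductive gerbe $\cG$ of finite type over $k$ such that
\[
f^*:H^1(\cG,G)\lrow H^1(X,G)
\]
is bijective for every smooth affine $k$-group $G$ with reductive identity component. For $k$ algebraically closed, this means that $G$-bundles on $X$ are classified by conjugacy classes of homomorphisms $\Gamma\to G$ from one linearly reductive algebraic group $\Gamma$. On the line, $\Gamma=\Gm$.

The theme is that vector bundles split on an {\it abelian chain}: a chain of stacky projective lines with abelian stabilizers, having orbifold points only at the nodes and the two ends. There are three variations.
\begin{enumerate}
\item Over any field, Grothendieck's theorem holds on every form of an abelian chain, and on its quotient by any linearly reductive group (Theorem \ref{main}). The structure group need not be split or connected, and the bundle need not be rationally trivial. The automorphism groups are also determined.
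\item The existence, uniqueness, and connectedness theorems of \cite{MT} hold on a torus-equivariant gerbe over a chain of footballs. Whether a bundle reduces to the maximal torus is decided at a single point (Theorem \ref{exist}).
\item Conversely, let $X$ be a connected projective stack of positive dimension over an algebraically closed field. Then Grothendieck's theorem holds on $X$ {\it if and only if} $X$ is generically reduced and $X_\red$ has a finite \'etale Galois cover, of degree prime to the characteristic, which is an abelian chain (Theorem \ref{converse}).
\end{enumerate}
The converse concerns stacks with finite stabilizers; we prove none for quotients by groups of positive dimension.

For $X=\P^1$, Theorem \ref{main} is due to Ansch\"utz \cite{An} and Wedhorn \cite{We}. Bouthier, \v{C}esnavi\v{c}ius, and Scavia \cite{BCS} allow still more groups on the line, which we do not attempt here. Wedhorn extends bundles from $\P^1$ to $[\mathbb A^2/\Gm]$ and restricts them to the origin, much as in \cite{AHH}. We borrow this idea, replacing $\mathbb A^2$ by the spectrum of a Cox ring that need not be noetherian. Arora, Gangopadhyay, and Poddar \cite{AGP} treat torus-equivariant bundles on complex weighted projective lines.

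In characteristic zero, O'Sullivan \cite{OS} has shown that on any complete connected scheme there is a group $\Gamma$ as above, provided it is allowed to be of infinite type. His theory includes equivariant bundles and automorphism groups, and he computes $\Gamma$ for smooth curves of genus $0$ and $1$. So in characteristic zero, what is new here is the determination of $\Gamma$ and of when it has finite type. The closest precedent for the converse is the theorem of Drozd and Greuel \cite{DrG} that chains of lines are the only reduced connected projective curves of finite vector bundle type. See also \cite{GL} for smooth orbifolds and \cite{DV} for noncommutative nodal curves.

\bit{Theme: a chain of stacky lines}

Let $k$ be a field of characteristic $p\ge0$; the condition ``prime to $p$'' is empty if $p=0$. Stacks are algebraic and of finite type over $k$, with affine diagonal, unless they are stacks of bundles. We write $\pi$ for the map to a coarse moduli space. If the stack is tame, then $\pi_*$ is exact and commutes with base change, and $\pi^*$ identifies vector bundles on the coarse space with those on which all stabilizers act trivially \cite{AOV}, \cite[4.5, 10.3]{Al}.

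In this section $k$ is algebraically closed. A {\it stacky curve} is a smooth, proper, connected, tame stack $Z$ of dimension one. Its generic stabilizer may be nontrivial. Its coarse space $C$ is a smooth projective curve. We identify a closed point $x$ with its residual gerbe $BA_x$, which is a Cartier divisor. The fiber $F_x$ of a vector bundle is a representation of $A_x$. Define $a_x$ by $\pi^*\pi(x)=a_xx$, and call $x$ an {\it orbifold point} if $a_x>1$. There are finitely many of these. With
\[
\omega=\pi^*\omega_C\otimes\O\bigl(\textstyle\sum(a_x-1)x\bigr),
\]
Serre duality reads $H^1(Z,F)^\vee=\Hom(F,\omega)$; see the Appendix.

Some power of every line bundle descends to $C$, so vector bundles have rational degrees and slopes $\mu$, with $\deg x=1/a_x$. The usual theory of stability applies. Every bundle has a Harder--Narasimhan filtration, which can be refined to one with stable quotients. A stable bundle has only scalar endomorphisms, and has no nonzero map to a stable bundle of smaller slope.

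A {\it link} is a stacky curve with coarse space $\P^1$, with two distinct marked points $x,y$ and no orbifold points elsewhere. On a link, $\omega\cong\O(-x-y)$.

\begin{lem}\label{link}
Let $F,F'$ be stable bundles on a link, with $\mu(F)\le\mu(F')$.

{\rm(a)} Every $A_x$-map $F_x\to F'_x$ extends to a map $F\to F'$. If $\mu(F)<\mu(F')$, the extension may be chosen to vanish at $y$.

{\rm(b)} The representations $F_x$ and $F_y$ are irreducible.

{\rm(c)} Every vector bundle on a link is a direct sum of stable bundles.
\end{lem}

\begin{proof}
For a divisor $\Delta$, the space $\Ext^1(F,F'(-\Delta))$ is dual to $\Hom(F',F(\Delta-x-y))$. It therefore vanishes for $\Delta=0$ and $\Delta=x$, and also for $\Delta=x+y$ if $\mu(F)<\mu(F')$. The last two cases give (a). Taking $F'=F$, we find that $k=\End F$ surjects onto $\End_{A_x}F_x$. As $A_x$ is linearly reductive, (b) follows for $x$, and by symmetry for $y$. The case $\Delta=0$ splits the refined Harder--Narasimhan filtration, which gives (c).
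\end{proof}

A {\it chain} is a reduced proper stack $Y$ with finite inertia which is a union of closed substacks $Z_1,\dots,Z_n$ of the following kind. Each $Z_i$ is a link, with marked points $x_{i-1},x_i$; the scheme-theoretic intersection $Z_i\cap Z_{i+1}$ is the residual gerbe $x_i$; and there are no other intersections. By Milnor patching, a vector bundle on $Y$ amounts to bundles on the links together with isomorphisms of their fibers at the nodes. The chain is {\it abelian} if the stabilizer of some marked point is commutative, hence diagonalizable.

The footballs of \cite{MT} are the links with trivial generic stabilizer. A $\mu_n$-gerbe over a chain of footballs is again a chain, since a gerbe is smooth over its base and has the same coarse space and the same integers $a_x$.

Call a bundle on a chain {\it elementary} if it is stable on every link. Its slope is then a vector in $\mathbb Q^n$, and we order these vectors lexicographically. This ordering, and the use of the Bruhat decomposition below, come from \cite[4.1, 4.3]{MT}.

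\begin{thm}[Splitting for chains]\label{split}
Let $Y$ be a chain.

{\rm(a)} If $F,F'$ are elementary and $\mu(F)\le\mu(F')$, then every $A_{x_0}$-map $F_{x_0}\to F'_{x_0}$ extends to a map $F\to F'$.

{\rm(b)} Every vector bundle on $Y$ is a direct sum of elementary bundles. Hence the indecomposable bundles have bounded rank, and if $Y$ is abelian they are line bundles.
\end{thm}

\begin{proof}
Use induction on $n$, starting from Lemma \ref{link}. Let $Y'=Z_2\cup\dots\cup Z_n$ and $y=x_1$.

For (a), first extend the map over $Z_1$. If the slopes on $Z_1$ differ, make it vanish at $y$ and extend by zero. If they agree, extend its value at $y$ over $Y'$ by induction.

For (b), decompose the restrictions of a bundle $E$ to $Z_1$ and to $Y'$ into elementary summands, each list being ordered by slope. This gives two decompositions of $E_y$ into irreducible representations. The group $\Aut_{A_y}E_y$ is a product of general linear groups. In it, the two decompositions determine maximal tori $T,T'$ and Borel subgroups $B\supset T$, $B'\supset T'$ of triangular automorphisms. By (a), every element of $B$ extends to a triangular endomorphism of $E|_{Z_1}$. Its diagonal entries are nonzero scalars, so it is an automorphism. Likewise every element of $B'$ extends to an automorphism of $E|_{Y'}$.

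Now $B\cap B'$ contains a maximal torus, which is conjugate to $T$ in $B$ and to $T'$ in $B'$. After applying automorphisms to the two decompositions, we may therefore assume $T=T'$. Then they agree at $y$, and glue. The last assertion follows from Lemma \ref{link}(b).
\end{proof}

\begin{cor}\label{pic}
On a chain, $H^0(\O)=k$ and $H^1(\O)=0$. A line bundle is determined by its degrees on the links and its character at any one marked point. In particular, the Picard group is finitely generated.
\end{cor}

\begin{proof}
The first statement follows from the sequence $0\to\O_Y\to\bigoplus\O_{Z_i}\to\bigoplus\O_{x_i}\to0$, the last sum being over the nodes. Suppose $L$ has degree zero on every link and trivial character at $x_i$. Applying Theorem \ref{split}(a) to the subchains on either side of $x_i$ gives a section of $L$ that is nonzero at $x_i$. Since the degrees are zero, it vanishes nowhere.
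\end{proof}

\bit{Variation 1: a chain over a gerbe}

Now let $k$ be arbitrary. A {\it reductive group} will mean a smooth affine $k$-group whose identity component is reductive. A {\it linearly reductive gerbe} is a stack which over $\kb$ becomes $BH$, for $H$ an affine linearly reductive group scheme of finite type. On such a gerbe, quasi-coherent sheaves have no higher cohomology, their exact sequences split, and each is a direct sum of vector bundles.

Throughout this variation, $q:X\to\cH$ is a morphism to a linearly reductive gerbe whose fiber $Y$ over a $\kb$-point is an abelian chain. If $\cH=\Spec k$, then $X$ is a form of $Y$. If $\cH=BH$, then $X$ is the quotient of such a form by an action of $H$.

Let $M=\Pic Y$, and let $D$ be the diagonalizable $\kb$-group with character group $M$. Choose a line bundle $L_m$ in each class $m\in M$, trivialized at a fixed point of $Y(\kb)$. These determine a $D$-torsor on $Y$, the universal torsor of Colliot-Th\'el\`ene and Sansuc \cite{CS}. The following is a relative form of their construction.

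\begin{prop}\label{gerbe}
The morphism $q$ factors as $X\xrightarrow{f}\cG\to\cH$, where $\cG$ is a linearly reductive gerbe, and the base change of $f$ along $\Spec\kb\to\cH$ is the universal torsor $Y\to BD$. Thus $\cG_{\kb}=B\Gamma$ for an extension $1\to D\to\Gamma\to H\to1$.
\end{prop}

\begin{proof}
Let $T$ be of finite type over $\kb$, let $N$ be a line bundle on $Y\times T$, and let $t\in T$ be a closed point, with $N_t\cong L_m$. Since $H^1(Y,\O)=0$, cohomology and base change, applied on the coarse space, extends this isomorphism over a neighborhood of $t$. So the Picard sheaf of $Y$ is constant, with value $M$. By descent the same is true over a finite extension $K$ of $k$ over which the chosen points and the $L_m$ are defined.

For a scheme $T$ over $\cH$, let $\mathcal P_T$ be the Picard stack over $T$ of line bundles on $X\times_\cH T$. Let $\cG(T)$ be the groupoid of morphisms of Picard stacks $\mathcal P_T\to B\Gm$ which are retractions of the pullback $B\Gm\to\mathcal P_T$. Restricting line bundles to a section of $X\times_\cH T\to T$ is such a retraction, and this defines $f$.

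Over $\Spec K\to\cH$, the bundles $L_m$ identify $\mathcal P$ with $M\times B\Gm$. So there $\cG$ is the stack of morphisms of Picard stacks $M\to B\Gm$, which is $BD$, and $f$ is the universal torsor. It follows by descent that $\cG$ is an algebraic gerbe of the stated form. An extension of linearly reductive groups is linearly reductive.
\end{proof}

Let $R=f_*\O_X$, a quasi-coherent algebra on $\cG$. Under the faithfully flat base change to $BD$, sheaves on $\cG$ become $M$-graded vector spaces, and $R$ becomes the Cox ring $\bigoplus_mH^0(Y,L_m)$, whose part of degree zero is $\kb$. Let $\m$ be a complement to $\O_\cG$ in $R$. It becomes $\bigoplus_{m\ne0}H^0(Y,L_m)$. This is an ideal, since sections of $L_m$ and $L_{-m}$ with nonzero product would trivialize $L_m$. Hence $\m$ is an ideal with $R/\m=\O_\cG$, and it contains every proper ideal.

Nakayama's lemma holds for finitely generated graded modules over the Cox ring, or over any graded subalgebra. Indeed, suppose a homogeneous generator is a combination of the generators with homogeneous coefficients in $\m$. Its own coefficient has degree zero and so vanishes, and the generator is redundant.

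\begin{lem}\label{vb}
Every vector bundle $E$ on $X$ is pulled back from $\cG$.
\end{lem}

\begin{proof}
By Theorem \ref{split}, the $R$-module $N=f_*E$ becomes graded free of finite rank after base change. So $V=N/\m N$ is a vector bundle on $\cG$ of the same rank as $E$. Choose a splitting $V\to N$. By Nakayama's lemma, $V\otimes R\to N$ is surjective, so after base change it has a graded section. As $\Hom(L_m,L_{m'})=H^0(Y,L_{m'-m})$, the adjoint map $f^*V\to E$ then also has a section over $Y$. Comparing ranks shows that it is an isomorphism.
\end{proof}

The algebra $R$ need not be finitely generated, and $\bigcap\m^i$ need not vanish; both phenomena occur for a chain of two lines. We therefore work with subalgebras.

\begin{lem}\label{krull}
Let $R'\subset R$ be a finitely generated subalgebra, and let $\n=\m\cap R'$. If $V$ is coherent on $\cG$, then $\Hom(V,R)$ is finite-dimensional and $\Hom(V,\n^i)=0$ for large $i$. For every quasi-coherent $V$,
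\[
\Hom(V,R')=\varprojlim\Hom(V,R'/\n^i).
\]
\end{lem}

\begin{proof}
For $V$ coherent, $\Hom(V,R)=H^0(X,f^*V^\vee)$. After extension of scalars this embeds in the space of sections over the proper stack $Y$, so it is finite-dimensional. By the Artin--Rees and Nakayama lemmas, $\bigcap\n^i=0$. So the decreasing sequence of subspaces $\Hom(V,\n^i)$ reaches zero. Since $\Hom(V,-)$ is exact, the last formula follows for coherent $V$, and then for direct sums.
\end{proof}

\begin{thm}[Classification]\label{main}
For every reductive group $G$, the pullback $f^*:H^1(\cG,G)\to H^1(X,G)$ is a bijection.
\end{thm}

\begin{proof}
We use repeatedly that, for an affine morphism $I\to\cG$, the sections of $f^*I$ over $X$ are the algebra homomorphisms $\O_I\to R$ on $\cG$.

\step{A}{Injectivity}
Take $I$ to be the stack of isomorphisms between two $G$-bundles on $\cG$. An isomorphism of their pullbacks is a homomorphism $\O_I\to R$. Composing it with $R\to R/\m$ gives an isomorphism on $\cG$.

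\step{B}{Extension}
Let $E$ be a $G$-bundle on $X$. Embed $G$ in $GL_n$; the quotient $GL_n/G$ is affine because $G$ is reductive \cite{Ri}. By Lemma \ref{vb}, the vector bundle associated to $E$ is $f^*V$ for some $V$. Let $J\to\cG$ be the bundle with fiber $GL_n/G$ associated to $V$. Then $E$ is given by a section of $f^*J$, that is, by a homomorphism $\O_J\to R$. Its image $R'$ is finitely generated. The homomorphism $\O_J\to R'$ defines a $G$-bundle $E'$ on $X'=\Spec_\cG R'$, whose pullback to $X$ is $E$.

\step{C}{Contraction}
Let $E_0$ be the restriction of $E'$ to $\cG=\Spec_\cG R'/\n$. Let $I\to X'$ be the stack of isomorphisms from the pullback of $E_0$ to $E'$. It is smooth and affine over $X'$, and has a section over $\Spec_\cG R'/\n$. A section over $\Spec_\cG R'/\n^i$ lifts to $\Spec_\cG R'/\n^{i+1}$, because the obstruction lies in
\[
H^1(\cG,\ad E_0\otimes\n^i/\n^{i+1})=0.
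\]
We obtain compatible homomorphisms of $R'$-algebras $\O_I\to R'/\n^i$ on $\cG$. By Lemma \ref{krull} they come from a map of sheaves $\O_I\to R'$. The same lemma, applied to $\O_I\otimes\O_I$ and to $R'$, shows that this map is a homomorphism of $R'$-algebras. So $I$ has a section over $X'$, and $E\cong f^*E_0$.
\end{proof}

Call a $k$-group {\it split unipotent} if it is an iterated extension of vector groups. Such a group is smooth, affine, and connected.

\begin{thm}[Automorphisms]\label{aut}
Let $E=f^*E_0$, where $E_0$ is given over $\kb$ by $\phi:\Gamma\to G_{\kb}$. Then
\[
\Aut E=U\rtimes\Aut E_0,
\]
where $U$ is split unipotent and $\Aut E_0$ is a reductive $k$-form of the centralizer $Z_G(\phi)$. For any morphism $Z\to X$ from a nonempty stack, the group of automorphisms of $E$ that are trivial over $Z$ is split unipotent.
\end{thm}

\begin{proof}
The centralizer of a linearly reductive group in a reductive group is smooth and reductive \cite[A.8.10, A.8.12]{CGP}, which proves the statement about $\Aut E_0$.

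Let $I=\Ad E_0$. For a quasi-coherent algebra $S$ on $\cG$, let $I(S)$ be the group functor sending a $k$-algebra $\Lambda$ to the set of homomorphisms $\O_I\to S\otimes_k\Lambda$. Thus $I(R)=\Aut E$ and $I(\O_\cG)=\Aut E_0$. Present $\O_I$ by a coherent sheaf $V$ of generators and a coherent sheaf $V'\subset\Sym V$ of relations. If $S$ is a subquotient of $R$, then $I(S)$ is the closed subscheme of the affine space $\Hom(V,S)$ defined by the vanishing of the induced element of $\Hom(V',S)$. Choose a finitely generated $R'\subset R$ containing the image of every map $V\to R$. Then $I(R')=I(R)$.

Let $J\subset R'$ be a proper ideal, so that $J\subset\n$, and put $J_i=J\cap\n^i$. By Lemma \ref{krull}, $I(R')=I(R'/J_i)$ for large $i$. Since $\n J_i\subset J_{i+1}$, the lifting argument of Step C gives exact sequences of functors
\[
1\lrow H^0(\cG,\ad E_0\otimes J_i/J_{i+1})\lrow I(R'/J_{i+1})\lrow I(R'/J_i)\lrow1,
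\]
whose left-hand terms are vector groups. Hence the kernel of $I(R')\to I(R'/J)$ is split unipotent. For the first statement take $J=\n$, and use the splitting $\O_\cG\to R'$. For the second, take $J$ to be the kernel of the map from $R'$ to the direct image of $\O_Z$.
\end{proof}

\begin{exa}
If $H\subset PGL_2$ is linearly reductive and $X=[\P^1/H]$, then $\Gamma$ is the inverse image of $H$ in $GL_2$. Theorem \ref{main} classifies all bundles over the bases of Counterexamples 1.1, 3.1, 3.2, and 3.5 of \cite{MT}, where reduction to a torus fails. If $p\ne2$, it also covers the line with three orbifold points of their Counterexample 2.5, which is $[\P^1/(\mathbb Z/2)^2]$.
\end{exa}

\begin{cex}
where $G$ is not reductive. The Euler sequence $0\to\O(-1)\to\O^2\to\O(1)\to0$ defines a bundle on $\P^1$ under a Borel subgroup of $GL_2$. It is not pulled back from a linearly reductive gerbe, as the sequence does not split.
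\end{cex}

\bit{Variation 2: a torus-equivariant gerbe over a chain of footballs}

Let $Y$ be a stack over $k$ which becomes an abelian chain over $\kb$, each link being defined over $k$. Suppose that $y\in Y(k)$ lies over a marked point, and that its stabilizer $A$ is diagonalizable. Let a split torus $S$, possibly trivial, act on $Y$, and put $X=[Y/S]$.

For instance, $Y$ may be a $\mu_n$-gerbe over a chain of footballs, with one such point $y$. All the bases in the theorems of \cite{MT} are of this kind, with $A\cong\mu_r$ for some $r\ge1$. For their gerbes, this uses that they are root gerbes \cite[3.3, 3.6]{MT}.

Let $G$ be split, connected, and reductive. Let $T\subset B$ be a split maximal torus and a Borel subgroup, $\Lambda$ the cocharacter lattice, and $W$ the Weyl group. Apply Variation 1 with $\cH=BS$. The point $f(y)$ identifies $\cG$ with $B\Gamma$ for a $k$-group $\Gamma$, and $f$ induces a homomorphism $\alpha:A\to\Gamma$.

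\begin{lem}\label{diag}
The group $\Gamma$ is diagonalizable, with character group $\Pic X$. It is generated by its maximal subtorus $\Gamma_1$ and by $\alpha(A)$.
\end{lem}

\begin{proof}
The group $\Gamma$ is an extension of $S$ by the group of multiplicative type dual to $\Pic Y_{\kb}$. As $S$ is connected, $\Gamma$ is of multiplicative type \cite[XVII 7.1.1]{SGA3}. The Galois group acts trivially on $\Pic Y_{\kb}$ by Corollary \ref{pic}, and trivially on $\hat S$. So it acts on $\hat\Gamma$ through a finite subgroup of the torsion-free group $\Hom(\Pic Y_{\kb},\hat S)$, hence trivially. Theorem \ref{main} for $\Gm$ gives $\hat\Gamma=\Pic X$.

A character trivial on $\Gamma_1$ is torsion. If it is also trivial on $\alpha(A)$, then its image in $\Pic Y_{\kb}$ is trivial by Corollary \ref{pic}. It is then a torsion character of $S$, hence trivial.
\end{proof}

By Theorem \ref{main}, a $G$-bundle $E$ on $X$ is given by a $G$-torsor $Q$ over $k$, namely its fiber at $y$, and a homomorphism $\phi:\Gamma\to\Aut Q$. The same theorem gives $H^1(X,T)=\Hom(\Gamma,T)=\Pic X\otimes\Lambda$.

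\begin{thm}[Existence]\label{exist}
For a $G$-bundle $E$ on $X$, the following are equivalent:

{\rm(a)} $E$ reduces to $T$;

{\rm(b)} $E$ reduces to $B$ over a dense open substack of a link of $Y$ containing $y$;

{\rm(c)} $E$ reduces to $B$ over $BA$.

\noindent
They hold for every $E$ if $k$ is algebraically closed and $A\cong\mu_r$.
\end{thm}

Every bundle that is rationally trivial, in any of the senses of \cite{MT}, satisfies (b).

\begin{proof}
Clearly (a) implies (b). A rational section of the proper bundle $E/B$ over a smooth one-dimensional stack is regular, so (b) implies (c).

Assume (c). As $H^1(k,B)$ is trivial, so is $Q$, and after conjugation $\phi\alpha$ takes values in $B$. The unipotent radical of $B$ is filtered by characters, for which $H^1(A,-)$ vanishes. So after a further conjugation $\phi\alpha$ takes values in $T$. Now $\phi(\Gamma_1)$ is a split torus in the reductive group $Z_G(\phi\alpha)^\circ$, of which $T$ is a maximal split torus. A $k$-point of this group therefore conjugates $\phi(\Gamma_1)$ into $T$ \cite[20.9]{Bo}. By Lemma \ref{diag}, it conjugates all of $\phi(\Gamma)$ into $T$, which proves (a).

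The last statement holds because the image of any homomorphism $\mu_r\to G$ lies in a torus \cite[7.1]{MT}.
\end{proof}

\begin{thm}[Uniqueness]
The map $(\Pic X\otimes\Lambda)/W\to H^1(X,G)$ is injective.
\end{thm}

\begin{proof}
If $\phi,\phi':\Gamma\to T$ define isomorphic $G$-bundles, then $\phi'=g\phi g^{-1}$ for some $g\in G(k)$, by Theorem \ref{main}. Both $T$ and $gTg^{-1}$ are maximal split tori of $Z_G(\phi')^\circ$. So $hg$ normalizes $T$ for some $k$-point $h$ of that group, and $hg$ also conjugates $\phi$ to $\phi'$.
\end{proof}

\begin{thm}[Connectedness]
For any $G$-bundle $E$ on $X$, the group $\Aut E$ is smooth and affine, with the same geometric component group as $Z_G(\phi)$. It is connected if $A$ is trivial, or if $A\cong\mu_r$ and the derived group of $G$ is simply connected. The kernel of evaluation at any nonempty finite set of rational points is always smooth, affine, and connected.
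\end{thm}

\begin{proof}
By Theorem \ref{aut}, it remains only to show that $Z_G(\phi)$ is connected in the two stated cases. We may assume $k=\kb$. By Lemma \ref{diag}, $Z_G(\phi)=Z_L(\phi\alpha)$, where $L=Z_G(\phi(\Gamma_1))$ is a Levi subgroup. The group $L$ is connected, and has simply connected derived group if $G$ does. In a connected reductive group with simply connected derived group, the image of $\mu_r$ has connected centralizer, by the theorem of Steinberg and Conrad \cite[7.2]{MT}.
\end{proof}

\bit{Variation 3: the theme inverted}

Let $k$ be algebraically closed. Following \cite{Kr}, call a stack {\it projective} if it is proper, has finite inertia and a projective coarse space, and carries a vector bundle on whose fibers the stabilizers act faithfully. We do not assume that it is tame, reduced, or of dimension one.

\begin{thm}[Converse]\label{converse}
Let $X$ be a connected projective stack of positive dimension. The following are equivalent:

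{\rm(a)} Grothendieck's theorem holds on $X$;

{\rm(b)} for some linearly reductive $\Gamma$ of finite type, there is a morphism $f:X\to B\Gamma$ inducing a bijection on isomorphism classes of vector bundles;

{\rm(c)} $X$ is generically reduced, and $X_\red$ has a finite \'etale Galois cover, of degree prime to $p$, which is an abelian chain.

\noindent
Moreover, every vector bundle on $X$ is a sum of line bundles if and only if $X$ is generically reduced and $X_\red$ is itself an abelian chain.
\end{thm}

The proof occupies most of this variation. We first dispose of embedded points.

\begin{lem}\label{nil}
Let $X$ be tame, with nilradical of finite support. Then $H^1(X,G)\to H^1(X_\red,G)$ is bijective for every smooth affine $G$. Moreover, every torsor on $X_\red$ under an affine group scheme $\Gamma$ of finite type extends to $X$.
\end{lem}

\begin{proof}
Filter the nilradical by its powers. At each stage, the obstructions to lifting a $G$-bundle or an isomorphism lie in $H^2$ or $H^1$ of a sheaf with finite support, so they vanish. A $\Gamma$-torsor is a $GL_n$-bundle together with a section of a bundle with smooth fiber $GL_n/\Gamma$, and this section lifts for the same reason.
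\end{proof}

Together with Theorem \ref{main}, this shows that (c) implies (a). Together with Theorem \ref{split}, it proves the ``if'' part of the last statement. Clearly (a) implies (b).

For the rest, consider the following two conditions on a connected projective stack $Y$ of positive dimension.
\begin{enumerate}
\item[(S)] Every vector bundle on $Y$ is a sum of line bundles.
\item[(C)] The characteristic is zero, and $Y$ satisfies (b) with $\Gamma$ connected.
\end{enumerate}
We will use freely the Krull--Schmidt theorem for vector bundles on proper stacks.

\begin{lem}\label{cover}
Suppose $X$ satisfies {\rm(b)}, and let $\rho:Y\to X$ be the induced torsor under $\Phi=\Gamma/\Gamma^\circ$. Then $|\Phi|$ is prime to $p$, and $Y$ is connected and satisfies {\rm(S)} or {\rm(C)}.
\end{lem}

\begin{proof}
If $p>0$, Nagata's theorem says that $\Gamma^\circ$ is diagonalizable and $|\Phi|$ is prime to $p$ \cite[IV \S3, 3.6]{DG}.

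For a bundle $E$ on a connected proper stack, let $t(E)$ be the multiplicity of $\O$ as a direct summand. This is the rank of the pairing $H^0(E)\times H^0(E^\vee)\to k$ into the residue field of $H^0(\O)$. By (b), $f^*$ takes distinct irreducible representations to distinct indecomposable bundles, so $t(f^*V)=\dim V^\Gamma$. Each connected component of $Y$ contributes a trivial summand to $\rho_*\O=f^*k[\Phi]$, by the trace. Hence $Y$ is connected.

Let $g:Y\to B\Gamma^\circ$ be the induced map. Any bundle $E$ on $Y$ is a summand of $\rho^*\rho_*E$, which is pulled back by $g$. If $p>0$, this proves (S).

Suppose $p=0$. The trace identifies $(\rho_*E)^\vee$ with $\rho_*(E^\vee)$ and multiplies the pairing above by $|\Phi|$, so $t(\rho_*E)=t(E)$. For a representation $V$ of $\Gamma^\circ$, it follows that
\[
t(g^*V)=t(f^*\Ind V)=\dim V^{\Gamma^\circ}.
\]
In characteristic zero, $t(E\otimes E^\vee)$ is at least the number of indecomposable summands of $E$. Apply the displayed formula to $V\otimes V'^\vee$ with $V,V'$ irreducible. It shows that $g^*$ takes distinct irreducibles to distinct indecomposables. Since every bundle is a summand of a pullback, (C) follows.
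\end{proof}

From now on $Y$ satisfies (S) or (C), and $C$ is its coarse space. To finish the proof of Theorem \ref{converse}, it suffices to show that $Y$ is generically reduced and $Y_\red$ is an abelian chain.

\begin{lem}\label{basic}
{\rm(a)} The stack $Y$ is tame, and every coherent sheaf on it is a quotient of a vector bundle.

{\rm(b)} $H^1(C,\O)=0$.

{\rm(c)} On $Y$, and also on $C$, there are only finitely many indecomposable bundles of each rank, up to tensoring by line bundles.
\end{lem}

\begin{proof}
(a) In case (S) the faithful bundle splits, so the stabilizers are diagonalizable. In case (C) tameness is automatic. At a closed point, the fiber of a coherent sheaf $\mathcal F$ is a quotient of the fiber of some $V$, a sum of tensor products of the faithful bundle and its dual. As $\pi_*$ is exact, this surjection extends to a map $V(-n)\to\mathcal F$ for large $n$. Finitely many such maps generate $\mathcal F$.

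(b) In case (C), the group $\Pic C\subset\Pic Y=\Hom(\Gamma,\Gm)$ is finitely generated. Its subgroup $\Pic^0C$ is divisible, hence trivial. As the Picard scheme is smooth in characteristic zero, $H^1(C,\O)=0$.

In case (S), an extension of $\O$ by $\O$ on $Y$ is a sum $L\oplus L'$. It is semistable of degree zero on every smooth curve mapping to $Y$, so $L$ and $L'$ are numerically trivial. A section of such a line bundle vanishes at all points or at none. So one component of the inclusion $\O\to L\oplus L'$ is an isomorphism, and the extension splits. Thus $H^1(C,\O)=H^1(Y,\O)=0$.

(c) On $Y$ this is clear in case (S). In case (C), it holds because a connected reductive group has finitely many irreducible representations of each dimension, up to twisting by characters. It passes to $C$ because $\pi^*$ is fully faithful, and because $\pi^*E\cong\pi^*E'\otimes L$ forces the stabilizers to act trivially on $L$.
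\end{proof}

\begin{lem}\label{dim}
The scheme $C$ is a curve. Its reduced irreducible components are projective lines, and they form no cycle.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(b), it suffices to show that $d=\dim C$ equals one. Suppose $d\ge2$, and let $C'$ be the normalization of a component of dimension $d$. Choose $\O(1)$ on $C$ so ample that the image of $H^0(C,\O(1))$ in $H^0(C',\O(1))$ has dimension greater than $d+1$, and that $H^1(C',\O(-1))=0$. The latter is possible by the lemma of Enriques--Severi--Zariski \cite[III 7.8]{Hart}.

A general subspace $\Sigma\subset H^0(C,\O(1))$ of dimension $d+1$ has no base point. It defines a bundle $Q_\Sigma$ of rank $d$ by
\[
0\lrow\O(-1)\lrow\Sigma^\vee\otimes\O\lrow Q_\Sigma\lrow0.
\]
We have $H^0(C',Q_\Sigma)=\Sigma^\vee$. So $Q_\Sigma$ determines this sequence over $C'$, and with it the image of $\Sigma$ in $H^0(C',\O(1))$. Hence infinitely many of the $Q_\Sigma$ are non-isomorphic.

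On the other hand, by Lemma \ref{basic}(c), every indecomposable summand of a $Q_\Sigma$ has the form $F\otimes L$, with $F$ in a fixed finite list. As $Q_\Sigma$ is globally generated with determinant $\O(1)$, every curve $\gamma\subset C$ satisfies $0\le\deg_\gamma(F\otimes L)\le\deg_\gamma\O(1)$. Line bundles modulo numerical equivalence form a finitely generated group, and the numerically trivial ones form a group scheme of finite type \cite[XIII 4.6, 4.7, 5.1]{SGA6}. The first fact confines $L$ to finitely many numerical classes. The second, with Lemma \ref{basic}(b), shows that each class is finite. This is a contradiction.
\end{proof}

Let $Z_i$ be the reduced irreducible components of $Y$, and let $\tilde Z_i$ be their normalizations, which are stacky curves. Line bundles on $C$ exist with arbitrary degrees on the components. We regard them as line bundles on $Y$. The next lemma is our main tool: it says that a large gap between slopes must be respected by every decomposition.

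\begin{lem}\label{gap}
For each vector bundle $F$ on $Y$ there is a constant $c$ with the following property. Let $N$ be a line bundle on $C$, let
\[
0\lrow F\otimes N\lrow E\lrow\O\lrow0
\]
be an extension on $Y$, and let $E=\bigoplus E_\alpha$ be a decomposition into indecomposables.

{\rm(a)} If $N$ has degree greater than $c$ on $Z_i$, then over $\tilde Z_i$ the subbundle $F\otimes N$ is the sum of some of the $E_\alpha$.

{\rm(b)} If $N$ has degree less than $-c$ on $Z_i$, then the image of any splitting $\O\to E$ over $\tilde Z_i$ is one of the $E_\alpha$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(c), the Harder--Narasimhan slopes of each $E_\alpha$ on $\tilde Z_i$ lie in an interval of length $c_0$, where $c_0$ depends only on the rank of $F$. Choose $c$ so that in both cases all slopes of $F\otimes N$ are at distance greater than $c_0$ from $0$, with the same sign as the degree of $N$. The subbundle in question is then a step in the Harder--Narasimhan filtration of $E$ on $\tilde Z_i$, at which the slope drops by more than $c_0$. This step is the sum of the corresponding steps for the $E_\alpha$, and each of those is $0$ or $E_\alpha$.
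\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}, concluded]
By Lemma \ref{basic}(a), any nonzero coherent sheaf $\mathcal F$ has $H^0(F\otimes\mathcal F)\ne0$ for some vector bundle $F$.

\step{A}{$Y$ is generically reduced}
Suppose it is not so along $Z=Z_i$, and let $I$ be the ideal of $Z$. The quotient $J$ of $I/I^2$ by its torsion as an $\O_Z$-module is nonzero. It defines a closed substack $Y'\subset Y$ with
\[
0\lrow J\lrow\O_{Y'}\lrow\O_Z\lrow0.
\]
Choose $F$ so that the torsion-free sheaf $\pi_*(F\otimes J)$ is nonzero. For $N$ very negative, $H^1(F\otimes N\otimes J)\ne0$ and $H^0(Z,F\otimes N)=0$. So there is a nonzero class in $H^1(Y',F\otimes N)$ which dies on $Z$. As $C$ is a curve, it lifts to $Y$ and defines an extension $E$. By Lemma \ref{gap}(b), some line bundle summand of $E$ surjects onto $\O$ at every point of $Z$. It then splits the extension over $Y'$, a contradiction.

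By Lemma \ref{nil}, $Y_\red$ again satisfies (S) or (C). So we may assume that $Y$ is reduced.

\step{B}{The singularities are nodes}
Fix a closed point $x$ and a bundle $F$. For each component $Z_i$ through $x$, let $s_i$ be a section of $F$ over $\tilde Z_i$, defined above a neighborhood of $x$. We claim:
\begin{quote}
There are sections $m_i$ of $F$ over a neighborhood of $x$ in $Y$ such that $m_i$ pulls back to $s_i$ on $\tilde Z_i$. Any two of them either coincide or have different values at $x$. At most $1+\operatorname{rank}F$ of them are distinct.
\end{quote}

Take $N$ very negative on every component. Let $U$ be a small neighborhood of $x$, on which $N$ is trivial and such that $U\setminus x$ is smooth. The $s_i$ define a section $s$ of $F$ on $U\setminus x$. Glue $\O\oplus(F\otimes N)$ on $Y\setminus x$ to $\O\oplus F$ on $U$, by the unipotent transition function taking $(1,0)$ to $(1,s)$. This gives an extension $E$ as in Lemma \ref{gap}. Over $\tilde Z_i$ it is split by the section $(1,0)$, which near $x$ reads $(1,s_i)$.

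Fix a decomposition of $E$. By Lemma \ref{gap}(b), this section spans the pullback of a line bundle summand $M_i$. Near $x$, the map $M_i\to\O$ is an isomorphism, so $M_i$ is spanned by a section $(1,m_i)$. Distinct summands have independent fibers at $x$, and the claim follows.

We draw three conclusions. First, every local section of $F$ on $\tilde Z_i$ comes from $Z_i$. As $\pi_*$ is exact and $F$ is arbitrary, $\tilde Z_i=Z_i$.

Second, let $Z_i\ne Z_j$ pass through $x$. Take $s_j=0$, and let $s_i$ be any section vanishing at $x$. Then $m_i=m_j$, so $s_i$ vanishes on the scheme-theoretic intersection $Z_i\cap Z_j$. As $F$ is arbitrary, this intersection is, near $x$, just the residual gerbe.

Third, taking $F=\O$ and the $s_i$ to be distinct constants shows that at most two components pass through $x$.

Thus $Y$ is a tree of stacky curves with coarse space $\P^1$, meeting two at a time along residual gerbes. Call a point {\it special} if it is a node or an orbifold point. The next two steps show that no component $Z$ has three special points.

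Suppose that $Z$ does. A section of $\omega^{-1}$ on $Z$ is a section of $\O(2)$ on $\P^1$ vanishing at the images of the orbifold points. Hence
\begin{equation}\tag{$*$}
\text{every section of $\omega^{-1}$ on $Z$ that vanishes at all the nodes is zero.}
\end{equation}
By Serre duality $H^1(Z,\omega)=k$. Let $0\to\omega\to E_0\to\O\to0$ be the nonsplit extension on $Z$.

\step{C}{The case $Y\ne Z$}
Choose a bundle $F_1$ on $Y$ with a surjection $F_1|_Z\to\omega$, and let $F'$ be its kernel. As the stabilizers are linearly reductive, $\omega\oplus F'$ and $F_1$ have isomorphic fibers at the nodes. So they glue to a bundle $F$ on $Y$ with $F|_Z=\omega\oplus F'$. Let $N$ be trivial on $Z$ and very positive on the other components. Lift a generator of $H^1(Z,\omega)$ to $H^1(Y,F\otimes N)$. This gives an extension $E$, not split over $Z$, with $E|_Z=E_0\oplus F'$.

Fix a decomposition of $E$. By Lemma \ref{gap}(a), at every node $x$ of $Z$ the hyperplane $(F\otimes N)_x\subset E_x$ is a sum of fibers of summands. Choose one node $x_1$. There, exactly one summand $M$ lies outside the hyperplane, and it has rank one. Let $e:E\to M$ be the projection, and let $s:M\to\O$ be the restriction of $E\to\O$. Both are now considered over $Z$.

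At every node, $e$ preserves the hyperplane, so $se$ kills the fiber of $\omega$. By $(*)$, $se$ kills $\omega$. As $s$ is nonzero at $x_1$, it follows that $e$ kills $\omega$, and so induces a map $\sigma:\O=E_0/\omega\to M$. This map is nonzero at $x_1$, where the kernel of $e$ is the hyperplane. So $s\sigma$ is a nonzero constant. Then $s$ is an isomorphism and the extension splits over $Z$, a contradiction.

\step{D}{The case $Y=Z$}
In case (S), $E_0$ has a line bundle summand $M$ whose map $s$ to $\O$ is nonzero. By $(*)$, the projection onto $M$ kills $\omega$, so it induces a surjection $\sigma:\O\to M$. Again $s\sigma$ is a nonzero constant and the extension splits, a contradiction.

In case (C), choose three orbifold points. By Fox's theorem \cite{Fox} and the Riemann existence theorem, there is a connected Galois cover of $\P^1$ branched only at their images, with ramification indices $a_x$. Normalizing its pullback to $Z$ gives, by Abhyankar's lemma, a connected \'etale Galois cover $\rho:Z'\to Z$ of degree $n>1$. The bundle $\rho_*\O$ corresponds to a representation $V$ of $\Gamma$ with $V\otimes V\cong V^{\oplus n}$. The finite set of weights of $V$ is closed under addition, so all the weights are zero. As $\Gamma$ is connected, $V$ is trivial. But then $h^0(Z',\O)=n$, a contradiction.

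\step{E}{Conclusion}
Every component has at most two special points. So, after marking further points if necessary, $Y$ is a chain. In case (C), Theorem \ref{split}(b) bounds the dimensions of the irreducible representations of $\Gamma$. Hence $\Gamma$ is a torus, and (S) holds as well. In case (S) the stabilizers are diagonalizable, so the chain is abelian.
\end{proof}

\begin{cor}
Let $X$ be a stack over an arbitrary field $k$ such that $X_{\kb}$ is reduced, connected, projective, and of positive dimension. If Grothendieck's theorem holds on $X_{\kb}$, then it holds on $X$, and so does Theorem \ref{aut}.
\end{cor}

\begin{proof}
Taking $G$ finite shows that the connected cover $Y\to X_{\kb}$ of Lemma \ref{cover} is the universal cover. So $\pi_1(X_{\kb})$ is finite of order prime to $p$, and we have just shown that $Y$ is an abelian chain. Choose a finite quotient $\Phi$ of $\pi_1(X)$ into which $\pi_1(X_{\kb})$ injects, and write $\Phi/\pi_1(X_{\kb})=\operatorname{Gal}(K/k)$. Then $X$ maps to the linearly reductive gerbe $[\Spec K/\Phi]$ with geometric fiber $Y$, and Variation 1 applies.
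\end{proof}

\begin{exa}
Let $X$ be a stacky curve with trivial generic stabilizer, over an algebraically closed field. The cover in Theorem \ref{converse}(c) must then be a football, and its Galois group is a subgroup of $PGL_2$ of order prime to $p$ which permutes the orbifold points. So Grothendieck's theorem holds on $X$ exactly when its coarse space is $\P^1$ and its signature is one of
\[
(a,b);\qquad(2,2,n),\ p\ne2;\qquad(2,3,3),\ (2,3,4),\ p\ne2,3;\qquad(2,3,5),\ p\ne2,3,5.
\]
Here $a$, $b$, and $n$ may be divisible by $p$; the orbifold $(2,2,n)$ is the quotient of the football $(n,n)$ by an involution.
\end{exa}

\bit{Appendix: duality on a stacky curve}

Since our curves may have nontrivial generic stabilizers and need not be Deligne--Mumford, we verify the form of Serre duality used above. Let $k$ be algebraically closed.

\begin{lem}
For a vector bundle $F$ on a stacky curve $Z$, one has $H^1(Z,F)^\vee=\Hom(F,\omega)$.
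\end{lem}

\begin{proof}
Over the completed local ring of $C$ at $\pi(x)$, the stack $Z$ is $[\Spec O/A_x]$, where $O$ is a complete local ring whose closed point is fixed \cite[3.2, 3.6]{AOV}. The maximal ideal of $O$ defines the Cartier divisor $x$, so it is principal and $O=k[[t]]$. As $A_x$ is linearly reductive, we may take $t$ to be an eigenvector, with character $\chi$. If $\chi$ has order $a$, then the ring of invariants is $k[[t^a]]$, so $a=a_x$.

Let $\Delta=\sum(a_x-1)x$. We claim that the pairing
\[
\pi_*F\times\pi_*(F^\vee(\Delta))\lrow\pi_*\O(\Delta)=\O_C
\]
is perfect. Over the completion, $F$ is a sum of bundles $k[[t]]\otimes V$ with $V$ irreducible, so we may consider one of these. Both sides vanish unless $V=\chi^{-i}$ for some $0\le i<a$. In that case they are generated by $t^i\otimes v$ and $t^{-i}\otimes v^\vee$, where $v$ spans $V$, and these pair to $1$. The lemma now follows from $H^1(Z,F)=H^1(C,\pi_*F)$ and Serre duality on $C$.
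\end{proof}

\end{document}
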